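\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Helly groups: biautomaticity and other properties from the definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is Helly if it acts geometrically on a graph whose balls have the Helly property. Chalopin, Chepoi, Genevois, Hirai, and Osajda proved that such groups are biautomatic and share many other properties with $\mathrm{CAT}(0)$ groups. We give a short proof of their theorem. The normal form is defined by a one-line recursion, and its fellow traveler property and local characterization each take a single intersection of balls. Arguments of the same size give the classifying space for proper actions, the criterion for hyperbolicity, and the finite dimensionality of the injective hull. No structure theory of Helly graphs is used.
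\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and main results}
A connected graph is \emph{Helly} if any collection of balls that meet two by two has a common vertex. Trees are Helly, and so is the \emph{$\ell_\infty$--grid}, the graph on $\Z^2$ whose metric comes from the supremum norm. A \emph{Helly group} is a group acting geometrically on a Helly graph. These groups were introduced by Chalopin, Chepoi, Genevois, Hirai, and Osajda \cite{CCGHO}. They include hyperbolic groups, cocompactly cubulated groups, and, by \cite{HO}, Artin groups of type FC. Much of the interest of the class comes from the following theorem, of which we give a new proof.

\begin{theorem}[{\cite[Theorem~1.5]{CCGHO}}]\label{t:main}
Suppose that a group $\Gamma$ acts geometrically on a Helly graph $G$.
\begin{enumerate}
\item The group $\Gamma$ is biautomatic.
\item The finite subgroups of $\Gamma$ fall into finitely many conjugacy classes.
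\item The group $\Gamma$ fails to be hyperbolic exactly when the infinite $\ell_\infty$--grid embeds isometrically in $G$.
\item The clique complex $X(G)$ is a cocompact, finite-dimensional model for $\underline{E}\Gamma$. Hence $\Gamma$ has type $F_\infty$, and type $F$ if it has no torsion.
\item There is a geometric action of $\Gamma$ on a proper injective metric space of finite combinatorial dimension. This space carries a convex geodesic bicombing.
\item There is an EZ-structure for $\Gamma$.
\item The Farrell--Jones conjecture with finite wreath products holds for $\Gamma$.
\item The coarse Baum--Connes conjecture holds for $\Gamma$.
\item Every asymptotic cone of $\Gamma$ is contractible.
\end{enumerate}
\end{theorem}

The central item is (1), and its proof is easy to describe. To travel from a vertex $s$ to a vertex $t$ at distance $n$, start with $S_0=\{s\}$ and put
\[
S_i=B_{n-i}(t)\cap\bigcap_{x\in S_{i-1}}B_1(x)\qquad(1\le i\le n).
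\]
In a Helly graph, a non-empty intersection of balls moves by at most $m$, in the Hausdorff metric, when the centers move by at most $m$. Since the constant in this estimate is $1$, errors do not accumulate along the recursion. This gives the fellow traveler property. The sets $S_i$ have diameter at most $2$, and they are characterized by conditions on three consecutive terms. This gives the finite state automaton.

\subsection{Historical note and general context}
The proof of (1) in \cite[Section~8]{CCGHO} is based on \emph{normal clique-paths}; see also the lecture notes \cite{HaeNotes}. It takes a series of lemmas on \emph{imprints} of cliques, a local-to-global theorem for clique-paths, a second one for vertex paths, a case analysis for fellow traveling, and a criterion of \'Swi\k{a}tkowski \cite{Swi}. Here these are replaced by Propositions~\ref{p:fellow} and~\ref{p:local} and an explicit automaton. Two changes make this possible: the sets are not required to be cliques, and they are compared in the Hausdorff metric.

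Normal forms of this kind go back to Niblo--Reeves \cite{NR} and Januszkiewicz--\'Swi\k{a}tkowski \cite{JS}. The closest work is that of Hoda and Munro on bi-Helly graphs, the bipartite analogues of Helly graphs, which we know through its description in \cite{HH}. They construct \emph{directed geodesics}, which are sequences of near-cliques, and characterize them locally. Our sequences appear to be their counterpart for Helly graphs, and we claim no priority for the definition or for the existence of a local characterization. The estimate behind Proposition~\ref{p:fellow} is a discrete form of a lemma of Sine \cite{Sine} on hyperconvex spaces.

Each of the items (2)--(5) is deduced in \cite{CCGHO} from substantial earlier results. Item (2) uses Polat's invariant simplex theorem \cite{Pol}. Item (3) uses Helly hulls and the characterization of hyperbolic weakly modular graphs \cite{CCHO}. Item (4) uses dismantlability and \cite{BM}. Item (5) uses Lang's theory of stable intervals and cone types \cite{Lang}. We need none of these results. For (2) we adapt Kirk's normal structure argument \cite{Kirk}. For (4) we feed the imprint map of \cite{CCGHO} into Quillen's lemma on order-preserving maps. For (3) we build by hand the rectangle that lies in the injective hull of four points \cite{Dress}; sharper results of this type are in \cite{DG}. For (5) we show that a point of the injective hull is determined by its distances to nearby vertices. The finer cell structure of the hull is described in \cite{Lang,HaeSub}.

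The bicombing in (5), and items (6)--(9), concern general metric spaces. For them we follow \cite{CCGHO} and rely on the same theorems of Descombes--Lang, Kasprowski--R\"uping, and Fukaya--Oguni, which we state where they are used.

\subsection{Organization of the article}
Section~\ref{s:prel} fixes the notation. Item (5) is proved in Section~\ref{s:hull}, and items (2)--(4) and (6)--(9) in Section~\ref{s:props}. Item (1) is proved in Section~\ref{s:biaut}, which depends only on Section~\ref{s:prel}.

\section{Preliminaries}\label{s:prel}

\subsection{Graphs and group actions}
Throughout, $G$ is a locally finite Helly graph with vertex set $V$ and path metric $d$, and $\Gamma$ is a group acting \emph{geometrically} on $G$. This means that $\Gamma$ acts by automorphisms, with finite vertex stabilizers and finitely many orbits of vertices. In particular, the degrees in $G$ are bounded. We fix a vertex $o$ and an integer $r$ such that every vertex is within distance $r$ of the orbit $\Gamma o$. For every $R$, only finitely many $g\in\Gamma$ satisfy $d(o,go)\le R$.

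A \emph{clique} is a non-empty set of vertices of diameter at most $1$. The cliques are the simplices of the \emph{clique complex} $X(G)$.

\subsection{Intersections of balls}
For an integer $k\ge0$, let $B_k(x)$ be the closed ball of radius $k$ around $x$. Two balls $B_k(x)$ and $B_l(y)$ meet if and only if $d(x,y)\le k+l$. For non-empty $A\subseteq V$ we write
\[
B^*_k(A)=\bigcap_{a\in A}B_k(a),\qquad A^\perp=B_1^*(A).
\]
The operation $A\mapsto A^\perp$ reverses inclusions, and $A\subseteq C^\perp$ if and only if $C\subseteq A^\perp$. The set $A^\perp$ lies in a ball of radius $1$, so it has diameter at most $2$.

\begin{lemma}\label{l:step}
Let $A,T\subseteq V$ be non-empty, and let $k\ge0$ be such that $B^*_k(T)\neq\emptyset$. If $\diam A\le2$ and $A\subseteq B^*_{k+1}(T)$, then $A^\perp\cap B^*_k(T)\neq\emptyset$.
\end{lemma}

\begin{proof}
The hypotheses imply that the balls $B_1(a)$, $a\in A$, and $B_k(t)$, $t\in T$, meet pairwise.
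\end{proof}

\section{Injective hulls and bicombings}\label{s:hull}

In this section we prove Theorem~\ref{t:main}(5).

\subsection{Injective hulls}
The \emph{injective hull} of $(V,d)$ is the set
\[
E=\Bigl\{f\colon V\to\R \;:\; f(x)=\sup_{y\in V}\bigl(d(x,y)-f(y)\bigr)\text{ for all }x\in V\Bigr\}
\]
with the supremum metric $d_\infty$. We use the basic facts about this construction, which hold for every metric space \cite{Isb} (see \cite[Section~3]{Lang}). The space $E$ is injective, hence complete. The map $x\mapsto d(x,\cdot)$ embeds $V$ isometrically in $E$, and the distance from $f\in E$ to the image of $x$ is $f(x)$. Thus each $f\in E$ is non-negative and $1$-Lipschitz, and $d(x,y)\le f(x)+f(y)$. The action of $\Gamma$ extends to an isometric action on $E$.

The injective hull of a finite subset $Y\subseteq E$ is a finite polyhedral complex, and it embeds isometrically in $E$. The \emph{combinatorial dimension} of $E$ is the supremum of the dimensions of these complexes \cite{Dress}. It is therefore at most the topological dimension $\dim E$.

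\begin{proposition}\label{p:hull}
The space $E$ is proper, $\dim E<\infty$, and $\Gamma$ acts geometrically on $E$.
\end{proposition}

The proof rests on the following lemma.

\begin{lemma}\label{l:descent}
For all $f\in E$ and $x\in V$ there is $y\in V$ with $f(y)<2$ and $f(x)=f(y)+d(x,y)$.
\end{lemma}

\begin{proof}
Suppose that $f(x)\ge2$. For $v\in V$ put $k_v=\lfloor f(x)+f(v)\rfloor-1$. Then $k_v\ge f(v)$, and $k_v+1\ge d(x,v)$ because $d(x,v)$ is an integer. So the balls $B_1(x)$ and $B_{k_v}(v)$, $v\in V$, meet pairwise. A common vertex $x'$ satisfies
\[
f(x')=\sup_{v}\bigl(d(x',v)-f(v)\bigr)\le f(x)-1 .
\]
Repeat this step until reaching a vertex $y$ with $f(y)<2$. Then $f(y)\le f(x)-d(x,y)$, and equality holds since $f$ is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:hull}]
For a vertex $z$ and an integer $R\ge0$, let $E_R(z)=\{f\in E: f(z)\le R\}$ be the closed $R$-ball around $z$ in $E$. Let $f,f'\in E_R(z)$ and $x\in V$, and take $y$ from Lemma~\ref{l:descent}. Then $d(z,y)\le f(z)+f(y)<R+2$, and
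\[
f'(x)-f(x)\le f'(y)+d(x,y)-f(x)=f'(y)-f(y).
\]
By symmetry in $f$ and $f'$, restriction to the finite set $B_{R+1}(z)$ embeds $E_R(z)$ isometrically in $\ell_\infty(B_{R+1}(z))$. Being complete and bounded, $E_R(z)$ is compact. Hence $E$ is proper.

By Lemma~\ref{l:descent}, the interiors of the balls $E_2(z)$ cover $E$. Thus $\dim E\le\max_z|B_3(z)|<\infty$. Also, the translates of the compact set $E_{r+2}(o)$ cover $E$, so the action is cocompact. It is proper because only finitely many elements of $\Gamma$ move $o$ by less than a given amount.
\end{proof}

\subsection{Geodesic bicombings}
A \emph{geodesic bicombing} $\sigma$ on a metric space chooses a constant speed geodesic $\sigma_{xy}\colon[0,1]\to X$ from $x$ to $y$ for all points $x,y$. It is \emph{convex} if all the functions $t\mapsto d(\sigma_{xy}(t),\sigma_{x'y'}(t))$ are convex. It is \emph{consistent} if the subsegments of chosen geodesics are, after affine reparametrization, chosen geodesics.

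\begin{theorem}[{\cite[Theorems~1.1 and~1.2, Lemma~2.1]{DL}}]\label{t:DL}
A proper injective metric space of finite combinatorial dimension has exactly one convex geodesic bicombing, and this bicombing is consistent and reversible.
\end{theorem}

Proposition~\ref{p:hull} and Theorem~\ref{t:DL} prove Theorem~\ref{t:main}(5). From now on $\sigma$ denotes the convex bicombing of $E$. By uniqueness it is $\Gamma$-equivariant. By the \v Svarc--Milnor lemma, $\Gamma$ is quasi-isometric to $G$ and to $E$.

\section{Properties of Helly groups}\label{s:props}

In this section we prove items (2)--(4) and (6)--(9) of Theorem~\ref{t:main}.

\subsection{Fixed points for finite group actions}

\begin{proposition}\label{p:fixed}
Every finite subgroup $H$ of $\Gamma$ stabilizes a clique.
\end{proposition}

\begin{proof}
Consider the non-empty finite $H$-invariant sets that are intersections of balls. One of them is $B^*_k(Ho)$ with $k=\diam(Ho)$. Let $C$ be a minimal one, and suppose that $\delta=\diam C\ge2$. The balls $B_{\delta-1}(c)$, $c\in C$, meet pairwise, and each of them meets all the balls defining $C$. Hence $C\cap B^*_{\delta-1}(C)$ is another such set. It omits the vertices of $C$ that realize the diameter, contrary to minimality. So $C$ is a clique.
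\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
There are finitely many orbits of cliques, and each clique has a finite stabilizer. By Proposition~\ref{p:fixed}, every finite subgroup is conjugate into one of finitely many finite groups.
\end{proof}

\subsection{Contractibility of the fixed point set}
We use the fact that order-preserving maps $f,f'$ between two posets with $f\le f'$ induce homotopic maps of the order complexes \cite[1.3]{Qui}.

\begin{proposition}\label{p:contr}
For every finite subgroup $H$ of $\Gamma$, the fixed point set $X(G)^H$ is contractible.
\end{proposition}

\begin{proof}
In the barycentric subdivision, $X(G)^H$ is the order complex $|P|$ of the poset $P$ of $H$-invariant cliques. Choose $T\in P$ by Proposition~\ref{p:fixed}. For $k\ge1$ put $D_k=B^*_k(T)\supseteq T$ and $P_k=\{C\in P: C\subseteq D_k\}$. Since $|P|$ is the increasing union of the $|P_k|$, it suffices to show that each $|P_k|$ is contractible. For $P_1$ this follows from the inclusions $C\subseteq C\cup T\supseteq T$.

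For $C\in P_{k+1}$ put
\[
A=C^\perp\cap D_{k+1},\qquad f(C)=A^\perp\cap D_k .
\]
The set $f(C)$ is $H$-invariant, and it is non-empty by Lemma~\ref{l:step}. We have $C\subseteq A$, hence $f(C)\subseteq C^\perp\cap D_k\subseteq A$. Both $C$ and $f(C)$ also lie in $A^\perp$. Thus $C\cup f(C)\subseteq A\cap A^\perp$ is a clique. The map $f\colon P_{k+1}\to P_k$ preserves order, as it is a composite of two order-reversing maps. The inclusions $C\subseteq C\cup f(C)\supseteq f(C)$ now show that the identity of $|P_{k+1}|$ is homotopic to a map into $|P_k|$. We conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(4)]
The barycentric subdivision of $X(G)$ is a $\Gamma$-CW complex with finite stabilizers and finitely many orbits of cells. By Proposition~\ref{p:contr} it is a model for $\underline{E}\Gamma$. A group acting cocompactly with finite stabilizers on a contractible complex has type $F_\infty$ \cite[Theorem~7.3.1]{Geo}. If $\Gamma$ is torsion-free, the action is free and the quotient is a finite $K(\Gamma,1)$.
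\end{proof}

\subsection{Flats and hyperbolicity}
Recall that $G$ is hyperbolic if and only if the quantity
\[
\Delta(a,a',b,b')=d(a,a')+d(b,b')-\max\bigl\{d(a,b)+d(a',b'),\ d(a,b')+d(a',b)\bigr\}
\]
is bounded above on $V^4$.

\begin{lemma}\label{l:grid}
If $\Delta(a,a',b,b')\ge4n+1$ for an integer $n\ge 0$, then $Q_n=\{-n,\dots,n\}^2$, with the $\ell_\infty$--metric, embeds isometrically in $G$.
\end{lemma}

\begin{proof}
Put $\alpha=2n+\bigl\lceil\frac12\bigl(d(a,b)+d(a,b')-d(b,b')\bigr)\bigr\rceil$, and define integers $\alpha',\beta',\beta$ by
\[
\alpha+\alpha'=d(a,a'),\qquad \alpha+\beta'=d(a,b')+2n,\qquad \beta+\beta'=d(b,b').
\]
Then $\alpha+\beta$ equals $d(a,b)+2n$ or $d(a,b)+2n+1$. The four integers add up to $d(a,a')+d(b,b')$, so the hypothesis gives
\[
\alpha'+\beta'\ge d(a',b')+2n,\qquad \alpha'+\beta\ge d(a',b)+2n .
\]
Adding these two inequalities and using $d(b,b')\le d(a',b)+d(a',b')$ gives $\alpha'\ge2n$. In the same way $\alpha,\beta,\beta'\ge2n$. Hence for every $p=(p_1,p_2)\in Q_n$ the four balls
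\begin{equation}\label{e:four}
B_{\alpha+p_1}(a),\quad B_{\alpha'-p_1}(a'),\quad B_{\beta+p_2}(b),\quad B_{\beta'-p_2}(b')
\end{equation}
have non-negative radii and meet pairwise.

We define $\varphi\colon Q_n\to V$ one point at a time. Choose $\varphi(p)$ in the balls \eqref{e:four} and in the balls $B_{\|p-q\|}(\varphi(q))$, for all points $q$ already treated. These balls do meet pairwise: $\varphi$ is $1$-Lipschitz on the points already treated, and the radii in \eqref{e:four} change by at most $\|p-q\|$ when $p$ is replaced by $q$. The resulting map is $1$-Lipschitz. Moreover, for all $p,q\in Q_n$,
\[
\alpha+\alpha'=d(a,a')\le(\alpha+p_1)+d(\varphi(p),\varphi(q))+(\alpha'-q_1),
\]
so $d(\varphi(p),\varphi(q))\ge q_1-p_1$. Exchanging $p$ and $q$, and arguing likewise with $b$ and $b'$, we get $d(\varphi(p),\varphi(q))\ge\|p-q\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(3)]
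The group $\Gamma$ is hyperbolic if and only if $G$ is. The points $(\pm n,0)$ and $(0,\pm n)$ of the $\ell_\infty$--grid give $\Delta=2n$, so a graph containing the grid isometrically is not hyperbolic. Conversely, if $G$ is not hyperbolic, Lemma~\ref{l:grid} gives isometric embeddings $\varphi_n\colon Q_n\to V$ for all $n$. After translating them by $\Gamma$, we may assume that $\varphi_n(0,0)\in B_r(o)$. Since balls are finite, a subsequence converges pointwise to an isometric embedding of the whole grid.
\end{proof}

\subsection{EZ-boundaries}
An \emph{EZ-structure} for $\Gamma$ is a compactification $\overline X=X\cup\partial X$ of a space $X$ on which $\Gamma$ acts geometrically, with the following properties. The space $\overline X$ is a Euclidean retract, $\partial X$ is a $Z$-set in it, the action extends to $\overline X$, and the translates of any compact subset of $X$ form a null sequence in $\overline X$.

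For $x\in E$, let $\rho_x\colon[0,\infty)\to E$ follow $\sigma_{ox}$ at unit speed and then stay at $x$. Let $\overline E$ be the closure of $\{\rho_x:x\in E\}$ for locally uniform convergence. It is compact by the Arzel\`a--Ascoli theorem, and it is metrized by
\[
D(\rho,\rho')=\int_0^\infty d_\infty(\rho(t),\rho'(t))\,e^{-t}\,dt .
\]
For any proper space with a convex consistent bicombing, Descombes and Lang show that this compactification is independent of the basepoint, that it is an absolute retract, and that its boundary is a $Z$-set \cite[Theorem~1.4 and Section~5]{DL}. The remaining conditions are checked as for $\mathrm{CAT}(0)$ spaces; see \cite{Dan} for a systematic treatment.

\begin{proof}[Proof of Theorem~\ref{t:main}(6)]
The action extends to $\overline E$ because $\sigma$ is equivariant and $\overline E$ does not depend on $o$. Put $\varepsilon(R)=\int_R^\infty2te^{-t}\,dt$. By consistency, the value $\rho(R)$ determines $\rho$ on $[0,R]$. So the continuous map $\overline E\to E$, $\rho\mapsto\rho(R)$, has fibers of diameter at most $\varepsilon(R)$. As $\varepsilon(R)\to0$, it follows that $\dim\overline E\le\dim E<\infty$. Thus $\overline E$ is a Euclidean retract.

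Let $K\subseteq E$ be compact, let $g\in\Gamma$, and suppose that $R=d_\infty(o,gK)>0$. For $x,y\in gK$ and $t\le R$, put $\lambda=t/d_\infty(o,x)$. The point $\sigma_{oy}(\lambda)$ is within $\lambda\, d_\infty(x,y)$ of $\rho_x(t)$ by convexity, and within the same distance of $\rho_y(t)$ by the triangle inequality. Hence $D(\rho_x,\rho_y)\le 2\diam(K)/R+\varepsilon(R)$. Since the action is proper, the translates of $K$ form a null sequence.
\end{proof}

\subsection{Farrell--Jones and coarse Baum--Connes conjectures}
We use the next theorem. Its second part is a special case of the result of \cite{FO} on proper coarsely convex spaces.

\begin{theorem}\label{t:assembly}
Let $X$ be a proper metric space with a convex, consistent, reversible geodesic bicombing.
\begin{itemize}
\item[(a)] \textup{\cite{KR}} If $X$ is finite-dimensional, every group that acts geometrically on $X$ and preserves the bicombing satisfies the Farrell--Jones conjecture with finite wreath products.
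\item[(b)] \textup{\cite{FO}} The space $X$ satisfies the coarse Baum--Connes conjecture.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}(7) and (8)]
By Section~\ref{s:hull}, Theorem~\ref{t:assembly} applies to the action of $\Gamma$ on $E$. The coarse Baum--Connes conjecture passes from $E$ to $\Gamma$, as it is invariant under quasi-isometries.
\end{proof}

\subsection{Asymptotic cones}

\begin{proof}[Proof of Theorem~\ref{t:main}(9)]
Every asymptotic cone of $\Gamma$ is homeomorphic to an asymptotic cone of $E$, with some basepoints $(o_n)$. By convexity,
\[
d_\infty\bigl(\sigma_{o_nx}(t),\sigma_{o_ny}(t')\bigr)\le d_\infty(x,y)+|t-t'|\,d_\infty(o_n,y).
\]
Hence $((x_n),t)\mapsto(\sigma_{o_nx_n}(t))$ is a well-defined continuous contraction of this cone.
\end{proof}

\section{Biautomaticity of Helly groups}\label{s:biaut}

In this section we prove Theorem~\ref{t:main}(1).

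\subsection{Biautomatic structures}
Let $\Sigma$ be a finite symmetric generating set of $\Gamma$, with word metric $d_\Sigma$. For a word $w=a_1\cdots a_n$ over $\Sigma$, let $w(i)\in\Gamma$ be the product of its first $i$ letters, with $w(i)=w(n)$ for $i>n$, and let $\overline w=w(n)$. The group $\Gamma$ is biautomatic if some regular language $\cL$ over $\Sigma$ maps onto $\Gamma$ with finite fibers and has the \emph{$2$-sided fellow traveler property} \cite[Section~2.5]{ECHLPT}. The latter holds if there is a constant $C$ such that
\begin{equation}\label{e:ftp}
d_\Sigma\bigl(hu(i),v(i)\bigr)\le C\bigl(1+d_\Sigma(h,1)+d_\Sigma(h\overline u,\overline v)\bigr)
\end{equation}
for all $u,v\in\cL$, $h\in\Gamma$, and $i\ge0$.

\subsection{Normal sequences are fellow travelers}

\begin{definition}
Let $s,t$ be vertices and let $n=d(s,t)$. The \emph{normal sequence} from $s$ to $t$ consists of the sets $S_i=S_i(s,t)$ given by
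\[
S_0=\{s\},\qquad S_i=S_{i-1}^\perp\cap B_{n-i}(t)\quad(1\le i\le n).
\]
\end{definition}

By induction and Lemma~\ref{l:step} with $T=\{t\}$, each $S_i$ is non-empty and has diameter at most $2$. In particular $S_n=\{t\}$, and we set $S_i=\{t\}$ for $i>n$. Clearly $gS_i(s,t)=S_i(gs,gt)$ for all $g\in\Gamma$.

\begin{proposition}\label{p:fellow}
For all vertices $s,t,s',t'$ and all $i\ge0$, the Hausdorff distance between $S_i=S_i(s,t)$ and $S'_i=S_i(s',t')$ is at most $m=d(s,s')+2d(t,t')$.
\end{proposition}

\begin{proof}
Put $n=d(s,t)$ and $n'=d(s',t')$, so that $|n-n'|+d(t,t')\le m$. We use induction on $i$; the case $i=0$ is clear. Let $1\le i\le\min\{n,n'\}$ and $x\in S_i$. The set $S'_i$ is non-empty, and it is the intersection of the balls $B_{n'-i}(t')$ and $B_1(y')$, $y'\in S'_{i-1}$. Each of these balls meets $B_m(x)$. Indeed,
\[
d(x,t')\le n-i+d(t,t')\le n'-i+m,
\]
and $d(x,y')\le1+m$ because $y'$ is within distance $m$ of $S_{i-1}\subseteq B_1(x)$. By the Helly property, $S'_i$ meets $B_m(x)$. The same holds with the two sequences exchanged.

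Finally, let $i>\min\{n,n'\}$, say with $n\le n'$. Then $S_i=\{t\}$ and $S'_i\subseteq B_{n'-n}(t')\subseteq B_m(t)$.
\end{proof}

\subsection{Normal sequences are locally recognized}

\begin{proposition}\label{p:local}
Let $n\ge1$, and let $T_0=\{s\},T_1,\dots,T_n=\{t\}$ be non-empty sets of vertices. Then $d(s,t)=n$ and $T_i=S_i(s,t)$ for $0\le i\le n$ if and only if the following conditions hold:
\begin{itemize}
\item[(N1)] $s\notin T_1$;
\item[(N2)] $T_i\subseteq T_{i-1}^\perp$ for $1\le i\le n$;
\item[(N3)] $T_{i-1}^\perp\cap B_1(y)\subseteq T_i$ for $1\le i<n$ and all $y\in T_{i+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
The normal sequence satisfies (N1) and (N2) by definition. It satisfies (N3) because $B_1(y)\subseteq B_{n-i}(t)$ for $y\in S_{i+1}$.

Conversely, assume (N1)--(N3), and put $A_i=T_{i-1}^\perp\cap B_{n-i}(t)$ for $1\le i\le n$. By (N2) we have $T_i\subseteq A_i$ and $d(s,t)\le n$. We show that $T_i=A_i$ by descending induction on $i$. For $i=n$ this is clear. For $i<n$, Lemma~\ref{l:step} gives a vertex
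\[
y\in A_i^\perp\cap B_{n-i-1}(t)\subseteq T_i^\perp\cap B_{n-i-1}(t)=A_{i+1}=T_{i+1}.
\]
Then $A_i\subseteq T_{i-1}^\perp\cap B_1(y)\subseteq T_i$ by (N3). In particular $T_1=B_1(s)\cap B_{n-1}(t)$, so (N1) gives $d(s,t)=n$. The equalities $T_i=A_i$ are now the recursion that defines the normal sequence.
\end{proof}

\subsection{The language of normal words}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Let $\Sigma=\{a\in\Gamma:d(o,ao)\le2r+1\}$, a finite symmetric set. Call a word $w$ of length $n\ge1$ over $\Sigma$ \emph{normal} if $d(o,\overline wo)=n$ and
\begin{equation}\label{e:track}
S_i(o,\overline wo)\cap B_r(w(i)o)\ne\emptyset\qquad\text{for all }i\ge0 .
\end{equation}
Let $\cL$ consist of the normal words together with the one-letter words $a$ such that $ao=o$. The latter also satisfy \eqref{e:track}.

\smallskip
\emph{The language maps onto $\Gamma$.} Let $g\in\Gamma$ with $n=d(o,go)\ge1$. Choose elements $g_0=1,g_1,\dots,g_n=g$ such that $B_r(g_io)$ meets $S_i(o,go)$. By (N2), the elements $a_i=g_{i-1}^{-1}g_i$ lie in $\Sigma$, and $a_1\cdots a_n$ is a normal word representing $g$. Thus every $g\in\Gamma$ is represented in $\cL$, and only by words of length $\max\{1,d(o,go)\}$. In particular the fibers are finite, $\Sigma$ generates $\Gamma$, and
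\begin{equation}\label{e:qi}
d_\Sigma(g,g')-1\le d(go,g'o)\le(2r+1)\,d_\Sigma(g,g').
\end{equation}

\smallskip
\emph{Fellow traveling.} Let $u,v\in\cL$ and $h\in\Gamma$. Apply Proposition~\ref{p:fellow} to the normal sequences from $ho$ to $h\overline uo$ and from $o$ to $\overline vo$. Their terms have diameter at most $2$, so \eqref{e:track} gives
\[
d\bigl(hu(i)o,v(i)o\bigr)\le2r+2+d(ho,o)+2\,d(h\overline uo,\overline vo).
\]
Together with \eqref{e:qi}, this proves \eqref{e:ftp}.

\smallskip
\emph{Regularity.} Let $\cU$ be the finite family of subsets of $B_{r+2}(o)$ that meet $B_r(o)$. By Proposition~\ref{p:local}, a word $w=a_1\cdots a_n$ with $n\ge1$ is normal if and only if there are $U_0,\dots,U_n\in\cU$, with $U_0=U_n=\{o\}$, such that the sets $T_i=w(i)U_i$ satisfy (N1)--(N3). After translation by $\Gamma$, these conditions read
\[
o\notin a_1U_1,\qquad a_iU_i\subseteq U_{i-1}^\perp,\qquad (a_i^{-1}U_{i-1})^\perp\cap B_1(y)\subseteq U_i\ \text{ for all }y\in a_{i+1}U_{i+1}.
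\]
They are checked by a nondeterministic automaton that guesses $U_i$ on reading $a_i$, remembers only the triple $(U_{i-1},a_i,U_i)\in\cU\times\Sigma\times\cU$, and accepts when the last guess is $\{o\}$. Hence the normal words form a regular language. So does $\cL$, which contains only finitely many other words.
\end{proof}

\section{Final remarks}

The terms of a normal sequence need not be cliques. In the $\ell_\infty$--grid, the sequence from $(n,0)$ to $(0,0)$, for $n\ge2$, begins with $\{(n,0)\}$, $\{n-1\}\times\{-1,0,1\}$, $\{(n-2,0)\}$. The automaton needs only a bound on their diameter.

Propositions~\ref{p:fellow} and~\ref{p:local} hold in every Helly graph, locally finite or not. Local finiteness enters Section~\ref{s:biaut} only through the finiteness of $\Sigma$ and $\cU$. Some discreteness of this kind is necessary, since a group acting geometrically on an injective metric space need not be biautomatic \cite{HV}.

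\end{document}
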